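# A Khintchine inequality for tensors and the type 2 constant of the spectral p-norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandeira, Gopi, Jiang, Lucca and Rothvoss conjectured that the type 2 constant of the spectral (injective) $p$-norm on $(\mathbb R^d)^{\otimes r}$ is at most $d^{1/2-1/\max\{p,r\}}$, up to logarithmic factors. This was known for $p\ge 2r$ and for $r=p=2$. We prove it for every even $r$ and every $p\ge2$. For odd $r$ we prove it when $p\ge r+1$, when $(r,p)=(3,2)$, and for nonnegative tensors when $p\ge r$. The main tool is a Khintchine inequality in which at most half of the slots of a tensor, rounded up, are left open. Its proof uses an operator-valued weighting that resembles Nikiforov's degree weighting of the symmetrant.

## 1. Introduction

A tensor of order $r\ge 2$ is a real $r$-linear form $T$ on $(\mathbb R^d)^r$, with entries $T(e)$, $e\in[d]^r$. Its spectral $p$-norm is
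$$\|T\|_p=\max\{|T(x_1,\dots,x_r)|:\ |x_1|_p,\dots,|x_r|_p\le1\}.$$
This norm is nondecreasing in $p$. We write $|\cdot|$ for the Euclidean (Frobenius) norm and $\|\cdot\|$ for the operator norm. Throughout, $\lambda=\log(2d)$, the $g_i$ are independent standard Gaussians, and $\lesssim$ hides constants depending only on $r$.

For $2\le p\le\infty$, let $C_{r,p}(d)$ be the least constant such that
$$\mathbb E\Big\|\sum_i g_iT_i\Big\|_p^2\le C_{r,p}(d)^2\sum_i\|T_i\|_p^2$$
for all finite families $(T_i)$. Using random signs in place of the $g_i$ changes this constant by at most an absolute factor. The tensors $T_i(x)=x_1(i)x_2(1)\cdots x_r(1)$ show that
$$C_{r,p}(d)\gtrsim d^{1/2-1/p}.\tag{1}$$

### Previous results

Bandeira, Gopi, Jiang, Lucca and Rothvoss [4] proved
$$C_{r,p}(d)=O_{r,p}\big(d^{1/2-1/\max\{p,2r\}}\log d\big),$$
extending an estimate of Latała [12] for $p=2$. Aden-Ali [1] removed the logarithm. For matrices, the noncommutative Khintchine inequality also gives $C_{2,p}(d)\lesssim d^{1-2/p}\sqrt\lambda$, as noted in [4].

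The authors of [4] proposed two upper bounds, each up to logarithmic factors:
$$\text{(A)}\quad d^{1/2-1/\max\{p,r\}},\qquad\qquad \text{(B)}\quad d^{1/2-1/p}.$$
They described both as out of reach of their tools. The two coincide for $p\ge r$. Bound (B) is Conjecture 16 in [3], where the restriction $p\ge2r$ is attributed to a volumetric barrier. That conjecture is stated for symmetric tensors with $x_1=\dots=x_r$, which by polarization changes the norm only by a factor depending on $r$.

Stronger results are known for special models. These include tensors with independent entries [6, 8] and the matching tensors that arise from locally decodable codes [2, 5, 7, 10, 11].

### New results

**Theorem 1.** *Let $r\ge2$, $2\le p\le\infty$ and $r^*=2\lceil r/2\rceil$. Then*
$$C_{r,p}(d)\lesssim d^{1/2-1/\max\{p,r^*\}}\sqrt{\log(2d)}.$$

Thus (A) holds for every even $r$ and every $p\ge2$. For all $r$, (B) holds when $p\ge r^*$, and there the bound is sharp up to $\sqrt{\log (2d)}$ by (1). In particular, (B) holds for matrices for every $p\geq 2$. Theorem 1 improves the known bound by a power of $d$ for every $p<2r$, apart from the classical case $r=p=2$.

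Two further results concern odd orders.

**Theorem 2.** $C_{3,2}(d)\lesssim d^{1/6}\sqrt{\log(2d)}$.

The previous exponent was $1/3$.

Let $\|T\|_p^+$ be the spectral $p$-norm of the tensor with entries $|T(e)|$.

**Theorem 3.** *Let $r\ge3$ be odd and $r\le p\le\infty$. Then*
$$\Big(\mathbb E\Big\|\sum_i g_iT_i\Big\|_p^2\Big)^{1/2}\lesssim \lambda^{6r+1}\,d^{1/2-1/p}\Big(\sum_i(\|T_i\|_p^+)^2\Big)^{1/2}.$$

Hence (B) holds for nonnegative tensors of every order whenever $p\ge r$. By the reduction in [4, §5.1], the special case of matchings recovers, up to logarithms, the bound $k\lesssim d^{1-2/r}\log d$ for $r$-query locally decodable codes of message length $k$ and block length $d$ [10, 11]; see also [5].

We do not prove (B) for $p<r$. For odd $r$ and $p<r+1$, we prove (A) only in the cases covered by Theorems 2 and 3.

All three theorems rest on one inequality. For a set $I$ of slots, let $T[I;x]$ be the tensor obtained by inserting $x_t$ in each slot $t\notin I$. We call the slots in $I$ *open*. In particular, $T[\varnothing;x]=T(x)$.

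**Theorem 4.** *Let $T_i$ be $r$-linear forms on $\mathbb R^{d_1}\times\dots\times\mathbb R^{d_r}$, where all $d_t\le D$. Let $s_1,\dots,s_r>0$, and let $K$ be a set of tuples $x$ with $|x_t|^2\le s_t$ for all $t$. Fix a real $\ell\ge1$ and a partition $[r]=L\sqcup R$, and put $Q_I=\prod_{t\in I}(s_t/\ell)$. Then*
$$\mathbb E\sup_{x\in K}\Big(\sum_i g_iT_i(x)\Big)^2\le Cr\ell\log(2D)\,\sup_{x\in K}\ \sum_{I\subseteq L\text{ or }I\subseteq R}Q_I\sum_i|T_i[I;x]|^2,$$
*where $C$ is an absolute constant.*

The comparable bounds in [1, 4] involve all subsets $I\subseteq[r]$. The gain here is that $I$ lies on one side of a partition of our choice. For $r=2$ and $\ell=1$ we recover the noncommutative Khintchine inequality.

### Method and credit

Nikiforov [15] bounds a spectral norm by passing to the symmetrant of Ragnarsson and Van Loan and testing it against weights built from its degrees. This replaces the maximum degrees in Schur's bound by local ones.

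We use a similar weighting, with the degree replaced by the operator $\sum_iH_i^2$ (Lemma 5). The resulting Khintchine inequality sees only the degrees of the vectors being tested. We can then lift a tensor to a very large matrix and ignore that matrix's worst directions. Degree weights also give Lemma 6, and Perron–Frobenius weights in Nikiforov's range $p\ge r$ drive Theorem 3.

Our lift is a relative of the quantum encodings of Kerenidis and de Wolf [11], the tensor-power matrices of Briët and Gopi [7], and the Kikuchi matrices of Wein, El Alaoui and Moore [18]. Diagonal reweighting of Kikuchi matrices appears in [9]. For odd orders we use the Cauchy–Schwarz step and the separation of heavy tuples from [2, 5, 10].

## 2. Proof of Theorem 4

We use the noncommutative Khintchine inequality [14, 17] in the following form. For real symmetric $N\times N$ matrices $B_i$, with $N\ge2$,
$$\mathbb E\Big\|\sum_i g_iB_i\Big\|^2\le C\log N\,\Big\|\sum_iB_i^2\Big\|.\tag{2}$$

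**Lemma 5.** *Let $A_i$ be real $M\times N$ matrices and let $\sigma>0$. Let $\mathcal K$ be a set of pairs $(u,v)$ of unit vectors with*
$$\sum_i|A_iv|^2\le\sigma^2,\qquad \sum_i|A_i^{\mathsf T}u|^2\le\sigma^2.$$
*Then*
$$\mathbb E\sup_{(u,v)\in\mathcal K}\Big(\sum_ig_i\langle u,A_iv\rangle\Big)^2\le 4C\sigma^2\log(M+N).$$

*Proof.* Form the symmetrants and weight them by their degree operator:
$$H_i=\begin{pmatrix}0&A_i\\A_i^{\mathsf T}&0\end{pmatrix},\qquad \Delta=\sigma^2\mathrm{Id}+\sum_iH_i^2,\qquad B_i=\Delta^{-1/2}H_i\Delta^{-1/2}.$$
Since $\Delta^{-1}\preceq\sigma^{-2}\mathrm{Id}$,
$$\sum_iB_i^2\preceq\sigma^{-2}\Delta^{-1/2}\Big(\sum_iH_i^2\Big)\Delta^{-1/2}\preceq\sigma^{-2}\mathrm{Id}.$$
For $(u,v)\in\mathcal K$, put $z=(u,v)/\sqrt2$. Then $\langle z,H_iz\rangle=\langle u,A_iv\rangle$ and $|\Delta^{1/2}z|^2\le2\sigma^2$. Therefore
$$\Big|\sum_ig_i\langle u,A_iv\rangle\Big|\le2\sigma^2\Big\|\sum_ig_iB_i\Big\|.$$
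Now apply (2). ∎

*Proof of Theorem 4.* Rounding $\ell$ up at most doubles it and does not increase any $Q_I$. So assume that $\ell$ is an integer.

Consider one slot, and omit its index $t$. For $x\in\mathbb R^d$ with $|x|^2\le s$, define the unit vector
$$\varphi=\big(x/\sqrt s,\ \sqrt{1-|x|^2/s}\,\big)\in\mathbb R^{d+1}.$$
For $j\in[d]$, define a linear map $b_j:(\mathbb R^{d+1})^{\otimes\ell}\to(\mathbb R^{d+1})^{\otimes(\ell-1)}$ by
$$b_j(z_1\otimes\dots\otimes z_\ell)=\frac{\sqrt s}{\ell}\sum_{h=1}^\ell z_h(j)\bigotimes_{k\ne h}z_k.$$
This map does not depend on $x$, and
$$b_j\varphi^{\otimes\ell}=x(j)\,\varphi^{\otimes(\ell-1)}.\tag{3}$$
The transpose $b_j^{\mathsf T}$ inserts the $j$th basis vector in each of the $\ell$ positions, sums the results, and multiplies by $\sqrt s/\ell$. Separating equal and unequal positions gives
$$\big\langle b_j^{\mathsf T}\varphi^{\otimes(\ell-1)},\,b_k^{\mathsf T}\varphi^{\otimes(\ell-1)}\big\rangle=\frac s\ell\,\delta_{jk}+\Big(1-\frac1\ell\Big)x(j)x(k).\tag{4}$$

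Carry out this construction in every slot, obtaining $\varphi_t$ and $b_{t,j}$. Set
$$A_i=\sum_eT_i(e)\bigotimes_{t\in L}b_{t,e_t}\otimes\bigotimes_{t\in R}b_{t,e_t}^{\mathsf T},$$
$$u=\bigotimes_{t\in L}\varphi_t^{\otimes(\ell-1)}\otimes\bigotimes_{t\in R}\varphi_t^{\otimes\ell},\qquad v=\bigotimes_{t\in L}\varphi_t^{\otimes\ell}\otimes\bigotimes_{t\in R}\varphi_t^{\otimes(\ell-1)}.$$
The vectors $u,v$ are unit vectors, and (3) gives $\langle u,A_iv\rangle=T_i(x)$.

To compute $|A_iv|^2$, apply (3) in the slots of $L$ and (4) in the slots of $R$. Expanding the product over $R$ gives
$$|A_iv|^2=\sum_{I\subseteq R}\Big(1-\frac1\ell\Big)^{|R\setminus I|}Q_I\,|T_i[I;x]|^2\le\sum_{I\subseteq R}Q_I\,|T_i[I;x]|^2.$$
In the same way, $|A_i^{\mathsf T}u|^2\le\sum_{I\subseteq L}Q_I|T_i[I;x]|^2$. Both dimensions of $A_i$ are at most $(D+1)^{r\ell}$, so Lemma 5 finishes the proof. ∎

## 3. Proof of Theorem 1

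We need the following case of the multilinear Hardy–Littlewood inequality of Praciano-Pereira [16], which is also used in [4]. We include a short proof by degree weights.

**Lemma 6.** *Every tensor $V$ of order $j\ge1$ satisfies $|V|\le2^{(j-1)/2}\|V\|_{2j}$.*

*Proof.* Assume $|V|=1$. Define probability vectors $\pi_t(a)=\sum_{e:\,e_t=a}V(e)^2$, and put $Z(e)=\prod_t\pi_t(e_t)^{1/(2j)}$.

Fix a slot $h$. Test $V$ on the vectors $x_t(a)=\pm\pi_t(a)^{1/(2j)}$, using independent random signs for $t\ne h$ and then the best signs for $t=h$. Khintchine's inequality in $j-1$ slots, followed by Cauchy–Schwarz, gives
$$2^{(j-1)/2}\|V\|_{2j}\ge\sum_a\Big(\sum_{e:\,e_h=a}V(e)^2Z(e)^2\Big)^{1/2}\ge\sum_{e:\,V(e)\neq0}V(e)^2Z(e)\,\pi_h(e_h)^{-1/2}.$$
Average over $h$. By the AM–GM inequality, $\frac1j\sum_h\pi_h(e_h)^{-1/2}\ge Z(e)^{-1}$. So the average of the right side is at least $1$. ∎

*Proof of Theorem 1.* Put $q=\max\{p,r^*\}$. Apply Theorem 4 to the product of the $\ell_p$ unit balls, with
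$$s_t=d^{1-2/p},\qquad \ell=d^{1-2/q},\qquad |L|,|R|\le r^*/2.$$
Every set $I$ that occurs has $2|I|\le q$. By Lemma 6 and Hölder's inequality,
$$|T_i[I;x]|\lesssim\|T_i[I;x]\|_q\le d^{|I|(1/p-1/q)}\|T_i\|_p=Q_I^{-1/2}\|T_i\|_p.$$
For $I=\varnothing$ this bound is immediate. Theorem 4 now gives $C_{r,p}(d)^2\lesssim\ell\lambda$. ∎

## 4. Proof of Theorem 2

For odd orders we square along one slot and use the following standard Gaussian decoupling.

**Lemma 7.** *Let $h_i$ be bounded maps from a set $K$ to a Euclidean space. Let $H=\sum_ig_ih_i$, and let $H'$ be an independent copy of $H$. Then*
$$\mathbb E\sup_K|H|^2\le\sup_K\sum_i|h_i|^2+2\,\mathbb E\sup_K|\langle H,H'\rangle|.$$

*Proof.* By Jensen's inequality,
$$\mathbb E\sup_K\Big(|H|^2-\sum_i|h_i|^2\Big)\le\mathbb E\sup_K\big(|H|^2-|H'|^2\big)=\mathbb E\sup_K\langle H+H',H-H'\rangle.$$
The pair $(H+H',H-H')$ has the same law as $\sqrt2\,(H,H')$. ∎

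*Proof of Theorem 2.* Put $a_i=\|T_i\|_2$ and assume $\sum_i a_i^2=1$. Let $G=\sum_i g_iT_i$, let $G'$ be an independent copy, and set
$$F=\mathbb E\|G\|_2^2=\mathbb E\sup_{|x|,|y|\le1}|G(x,y,\cdot)|^2.$$
The linear map $x\mapsto T_i(x,\cdot,\cdot)\in\mathbb R^{d^2}$ has norm at most $a_i\sqrt d$. Applying (2) to the symmetrants of these maps gives
$$\mathbb E\sup_{|x|\le1}|G(x,\cdot,\cdot)|^2\lesssim d\lambda.\tag{5}$$
The same bound holds for the second slot.

Condition on $G'$, and apply Theorem 4 to the four-linear forms
$$\Phi_i(x,y,x',y')=\langle T_i(x,y,\cdot),\,G'(x',y',\cdot)\rangle.$$
Take $s_t=1$, $\ell=d^{1/3}$, and the partition $\{x,x'\}\sqcup\{y,y'\}$.

With at most one slot open, the Euclidean norm of $\Phi_i$ is at most $a_i\|G'\|_2$. With $y,y'$ open, it is at most
$$\|T_i(x,\cdot,\cdot)\|\,|G'(x',\cdot,\cdot)|\le a_i|G'(x',\cdot,\cdot)|.$$
The case of $x,x'$ open is symmetric. Lemma 7, Jensen's inequality and (5) therefore give
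$$F\lesssim1+\sqrt{\ell\lambda}\,\big(F+d\lambda/\ell^2\big)^{1/2}.$$
Since $d/\ell^2=\ell$, it follows that $F\lesssim\ell\lambda$. ∎

## 5. Proof of Theorem 3

In this section
$$r=2m+1,\qquad n=2d,\qquad \ell=n^{1-2/r}.$$
Let $\Theta$ be the least constant such that
$$\mathbb E\Big\|\sum_i g_iT_i\Big\|_r^2\le\Theta^2\sum_i(\|T_i\|_r^+)^2$$
for all finite families in $(\mathbb R^d)^{\otimes r}$. It is finite by Theorem 1. We bound $\Theta$ in terms of itself.

For $\mu\in[1/n,1]^r$, call $P$ a *$\mu$-tensor of weight $a$* if
$$\sum_e|P(e)|\le a,\qquad \sum_{e:\,e_t=j}|P(e)|\le a\mu_t\quad\text{for all }t,j.$$
This property is preserved when entries are replaced by zero. Hölder's inequality gives the Hardy–Littlewood–Pólya bound (see [15])
$$\|P\|_r^+\le a\prod_t\mu_t^{1/r}.\tag{6}$$

For $s\in[1,d]^r$, let $K_s$ be the set of tuples $x$ such that $|x_t|_\infty\le1$ and $x_t$ has at most $s_t$ nonzero coordinates, for every $t$. Put
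$$v_t=\mu_ts_t,\qquad U=\prod_tv_t^{1/r}.$$

**Proposition 8.** *If $P_i$ are $\mu$-tensors of weights $a_i$ with $\sum_i a_i^2=1$, then*
$$\mathbb E\sup_{x\in K_s}\Big(\sum_ig_iP_i(x)\Big)^2\lesssim\lambda\big(\ell+\Theta\sqrt\ell\,\big)U^2.$$

### 5.1. Proof of Proposition 8

Relabel the slots as $\{0\}\sqcup L\sqcup R$, where $|L|=|R|=m$ and $v_0=\min_tv_t$. Every statement below about $L$ has a symmetric version for $R$.

Put $Q_I=\prod_{t\in I}(s_t/\ell)$ and
$$y_t=\min\{v_t,1\},\qquad w_t=\max\{v_t,1\},\qquad Y=\prod_ty_t^{1/r},\qquad W=\prod_tw_t^{1/r}.$$
Then $U=YW$, $s_t\le ny_t$ and $w_t\le n$. Let $y_L$ and $y_R$ be the geometric means of $y_t$ over $L$ and over $R$.

**Step 1: contractions.** We have $s_t/\ell\le s_t^{2/r}$. So by Lemma 6, for any tensor $T$, any tuple $x$ and $|I|\le m$,
$$Q_I|T[I;x]|^2\lesssim\|T\|_r^2\prod_{t\in I}s_t^{2/r}\prod_{t\notin I}|x_t|_r^2.\tag{7}$$
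Let $P$ be a $\mu$-tensor of weight $a$, and let $x\in K_s$. By (6) and (7),
$$Q_I|P[I;x]|^2\lesssim a^2U^2\qquad(|I|\le m).\tag{8}$$

For $X=\{0\}\cup L$, each entry of $P[X;x]$ has modulus at most $a\mu_0$. The sum of these moduli is at most $a\min_{t\in R}y_t\le ay_R$. Hence
$$Q_X|P[X;x]|^2\le a^2\Omega_L,\qquad\text{where }\ \Omega_L=n^{1/r}v_0\,y_L^m\,y_R.$$

If $\Omega_L\le U^2$, then Theorem 4 with the partition $X\sqcup R$ proves the proposition. The same applies if $\Omega_R\le U^2$. We may therefore assume $\Omega_L,\Omega_R>U^2$, and then
$$Q_I|P[I;x]|^2\lesssim a^2\Omega_L\qquad(I\subseteq\{0\}\cup L).\tag{9}$$

**Step 2: two numerical inequalities.** Put
$$\mu_I=\min_{t\in I}\mu_t,\qquad \mu_\varnothing=1,\qquad A_I=Q_I\mu_I,\qquad \kappa=1+y_0/Y^2.$$
We claim that
$$A_I\le W^2\qquad(I\subseteq L),\tag{10}$$
$$\kappa\, v_0A_I\Omega_L\le2U^4\qquad(\varnothing\ne I\subseteq L).\tag{11}$$

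Inequality (10) is clear for $I=\varnothing$. Otherwise let $\alpha=|I|$ and $\omega=\min_{t\in I}w_t$. Bound $\mu_I$ by $\mu_t$ at a slot $t\in I$ with $w_t=\omega$, and use $s_t\le ny_t$ at the other slots. This gives
$$A_I\le n^{2\alpha/r-1}\,\omega\prod_{t\in I}y_t.$$
Since $\omega\le n$, this is at most $\omega^{2\alpha/r}\le W^2$, proving (10).

Since $1\le\omega\le n$ and $2\alpha+1\le\min\{r,3\alpha\}$, we also have
$$n^{2\alpha/r-1}\omega\le n^{-1/r}\omega^{(2\alpha+1)/r}\le n^{-1/r}\omega^{3\alpha/r}.$$
Moreover, $y_L^m\prod_{t\in I}y_t\le y_L^2$. This is immediate for $m\ge2$, and for $m=1$ we have $I=L$. Thus
$$v_0A_I\Omega_L\le\big(w_0^2\,\omega^{3\alpha/r}\big)\big(y_0^2y_L^2y_R\big).$$
The first factor is at most $W^4$, because $W^r\ge\omega^\alpha w_0^{r-\alpha}$ and $\alpha<r/2$.

For the second factor, put $\eta=\sqrt{y_Ly_R}$. Then $Y=y_0^{1/r}\eta^{1-1/r}$ and $y_0\le\min\{\eta,y_R\}$. Since $r\ge3$,
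$$y_0^2y_L^2y_R\le y_0^2\eta^2\le Y^4,\qquad y_0^3y_L^2y_R\le y_0^2\eta^4\le Y^6.$$
Together these prove (11).

**Step 3: heavy tuples.** For each $J=\{0\}\cup B$ with $\varnothing\ne B\subseteq L$, define
$$\theta_J=\frac{y_0\Omega_L}{\ell Q_JU^2},\qquad c_i(f)=\sum_{e:\,e|_J=f}|P_i(e)|\quad(f\in[d]^J).$$
Call $f$ *heavy* if $\sum_ia_ic_i(f)>\theta_J$, and *light* otherwise. Make the symmetric definitions for $\varnothing\ne B\subseteq R$.

Assign each multi-index $e$ that has a heavy restriction $e|_J$ to one such $J$. Let $P_i^J$ be the restriction of $P_i$ to the multi-indices assigned to $J$.

Fix $J=\{0\}\cup B$, say with $B\subseteq L$. For $x\in K_s$, define $\xi\in\mathbb R^{[d]^J}$ by
$$\xi(f)=\mathbf 1_{\{f\text{ heavy}\}}\prod_{t\in J}x_t(f_t).$$
The sum of $\sum_ia_ic_i(f)$ over all $f$ with $x_0(f_0)\ne0$ is at most $y_0$. Hence $|\xi|^2\le y_0/\theta_J$.

Merge the slots of $J$ into a single slot, so that
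$$P_i^J(x)=P_i^J\big(\xi,(x_t)_{t\notin J}\big).$$
Apply Theorem 4 to the set of tuples arising in this way. Put the merged slot and $L\setminus B$ on one side, and $R$ on the other.

Terms with the merged slot closed are $\lesssim a_i^2U^2$ by (8). By (9), terms with the merged slot open are
$$\lesssim\frac{y_0}{\ell\theta_J}\cdot\frac{a_i^2\Omega_L}{Q_J}=a_i^2U^2.$$
Therefore
$$\mathbb E\sup_{K_s}\Big(\sum_ig_iP_i^J(x)\Big)^2\lesssim\lambda\ell U^2.$$

There are fewer than $2^{m+1}$ sets $J$, so we may remove all these parts. From now on $P_i$ denotes what remains, and $G=\sum_i g_iP_i$.

**Step 4: the light part.** For $J=\{0\}\cup B$ with $\varnothing\ne B\subseteq L$, we claim that
$$\mathbb E\sup_{x\in K_s}|G[J;x]|^2\lesssim\lambda\kappa\,\Omega_L/Q_J.\tag{12}$$

Use Theorem 4 with the partition from Step 3, but now let $\xi$ range over the Euclidean unit ball of $\mathbb R^{[d]^J}$. By (9), the terms with the merged slot open sum to $\lesssim\Omega_L/(\ell Q_J)$.

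Suppose the merged slot is closed and the set $I$ is open. Regard $P_i[I\cup J;x]$ as a matrix $M_i$ with columns indexed by $f\in[d]^J$. Its absolute row sums are at most $a_i\mu_I$. Its column $f$ has absolute sum at most $c_i(f)$, and vanishes if $f$ is heavy. Cauchy–Schwarz in each row, together with (10), gives
$$Q_I\sum_i|M_i\xi|^2\le A_I\sum_{f\text{ light}}\xi(f)^2\sum_ia_ic_i(f)\le W^2\theta_J.$$
Theorem 4 thus bounds the left side of (12) by a constant times
$$\lambda\big(\Omega_L/Q_J+\ell W^2\theta_J\big)=\lambda\kappa\,\Omega_L/Q_J.$$

**Step 5: squaring along slot 0.** Put
$$F=\mathbb E\sup_{x\in K_s}|G[\{0\};x]|^2.$$
By Cauchy–Schwarz, $\mathbb E\sup_{K_s}G(x)^2\le s_0F$.

Apply Lemma 7 with $h_i=P_i[\{0\};x]$. By (8), its first term is $\lesssim\ell U^2/s_0$. For its second term, condition on the independent copy $G'$ and apply Theorem 4 to the $4m$-linear forms
$$\big\langle P_i[\{0\};x],\,G'[\{0\};x']\big\rangle.$$
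Put both copies of $L$ on one side and both copies of $R$ on the other.

Consider the term in which $I\subseteq L$ is open in $P_i$ and $B\subseteq L$ is open in $G'$. It equals
$$\mathcal V_{I,B}=Q_IQ_B\sum_i|M_iN|^2,$$
where $M_i=P_i[I\cup\{0\};x]$ and $N=G'[\{0\}\cup B;x']$ are multiplied along slot $0$. We bound $\mathbb E\sup\mathcal V_{I,B}$ in two cases.

*Case $I\ne\varnothing$.* Schur's row and column sum bound gives $\|M_i\|^2\le a_i^2\mu_I\mu_0$. Hence
$$\mathcal V_{I,B}\le A_I\mu_0Q_B|N|^2.$$
If $B\ne\varnothing$, then (12) and (11) give
$$\mathbb E\sup\mathcal V_{I,B}\lesssim\frac{\lambda\ell}{s_0^2}\,\kappa v_0A_I\Omega_L\lesssim\frac{\lambda\ell U^4}{s_0^2}.$$
If $B=\varnothing$, then (11) and $\Omega_L>U^2$ give
$$\mathbb E\sup\mathcal V_{I,\varnothing}\le \frac{v_0A_IF}{s_0}\le\frac{2U^2F}{s_0}.$$

*Case $I=\varnothing$.* Now $M_i$ is the vector $h_i$. Put $v_*=\min_{t\ne0}v_t$. We have $|h_i|_\infty\le a_i\mu_0$ and $|h_i|_1\le a_iv_*$, so
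$$|h_i|_r\le a_i\mu_0^{1-1/r}v_*^{1/r}.$$
By (6) and the definition of $\Theta$,
$$\mathbb E\|G'\|_r^2\le\Theta^2\prod_t\mu_t^{2/r}.$$
Apply (7) to $G'$, with $B$ open and $h_i$ inserted in slot $0$. Since $v_0^{r-1}v_*\le U^r$, we obtain
$$\mathbb E\sup\mathcal V_{\varnothing,B}\lesssim\frac{\Theta^2U^2}{s_0^2}\big(v_0^{r-1}v_*\big)^{2/r}\le\frac{\Theta^2U^4}{s_0^2}.$$

Combine these estimates using Jensen's inequality. With $Z=s_0F/U^2$, they give
$$Z\lesssim\ell+\sqrt{\lambda\ell}\,\big(\lambda\ell+Z+\Theta^2\big)^{1/2}.$$
Hence $Z\lesssim\lambda\ell+\Theta\sqrt{\lambda\ell}$, which proves Proposition 8. ∎

### 5.2. Perron–Frobenius weights

The next lemma is a regularized form of the eigenequations for the spectral $p$-norm in [15]. It is also related to the normal labelings of Lu and Man [13].

**Lemma 9.** *Let $T\ne0$ and $r\le p<\infty$. There are probability vectors $\nu_1,\dots,\nu_r$ on $[d]$, with all entries at least $1/n$, such that $P(e)=|T(e)|\prod_t\nu_t(e_t)^{1/p}$ satisfies*
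$$\sum_eP(e)\le\|T\|_p^+,\qquad\sum_{e:\,e_t=j}P(e)\le2\|T\|_p^+\,\nu_t(j).$$

*Proof.* The first inequality holds for all probability vectors. Over strictly positive probability vectors, maximize
$$\log\sum_eP(e)+\frac1{pd}\sum_{t,j}\log\nu_t(j).$$
This function tends to $-\infty$ at the boundary, so a maximizer exists.

Let $\pi_t$ be the $t$th marginal of the probability distribution $P/\sum_eP(e)$. The Lagrange conditions say that $\nu_t(j)$ is proportional to $\pi_t(j)+1/d$. Therefore
$$\nu_t(j)=\tfrac12\big(\pi_t(j)+1/d\big),$$
which gives the remaining assertions. ∎

### 5.3. Completion of the proof

The case $p=\infty$ follows from Theorem 1. Let $r\le p<\infty$, put $a_i=\|T_i\|_p^+$, and assume that all $a_i>0$ and $\sum_i a_i^2=1$.

Apply Lemma 9 to each $T_i$, obtaining weights $\nu_{i,t}$. For each tuple $\mu$ of powers of two in $[1/n,1]$, put
$$P_i^\mu(e)=T_i(e)\prod_t\mu_t^{1/p}\,\mathbf 1_{\{\mu_t/2<\nu_{i,t}(e_t)\le\mu_t\}}.$$
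Since $2^{r/p}\le2$, this is a $\mu$-tensor of weight $4a_i$. Also
$$T_i=\sum_\mu\Big(\prod_t\mu_t^{-1/p}\Big)P_i^\mu.$$

Next, order the coordinates of a vector in the $\ell_p$ unit ball by decreasing modulus. The coordinates with ranks in $[2^j,2^{j+1})$ number at most $2^j$ and have modulus at most $2^{-j/p}$. Decomposing each argument into these blocks gives
$$\Big\|\sum_ig_iT_i\Big\|_p\le\sum_{\mu,s}U_{\mu,s}^{-r/p}\,X_{\mu,s},\tag{13}$$
where
$$U_{\mu,s}=\prod_t(\mu_ts_t)^{1/r},\qquad X_{\mu,s}=\sup_{x\in K_s}\Big|\sum_ig_iP_i^\mu(x)\Big|.$$
Here $s$ runs over tuples of powers of two in $[1,d]$, so the sum has $\lesssim\lambda^{2r}$ terms.

First take $p=r$. Proposition 8 and the triangle inequality in $L^2$ give, after taking the supremum over all families,
$$\Theta^2\lesssim\lambda^{4r+1}\big(\ell+\Theta\sqrt\ell\,\big).$$
Since $\Theta$ is finite,
$$\Theta\lesssim\lambda^{4r+1}d^{1/2-1/r}.\tag{14}$$

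For general $p\ge r$ we have two bounds:
$$(\mathbb EX_{\mu,s}^2)^{1/2}\lesssim\Theta\, U_{\mu,s},\qquad (\mathbb EX_{\mu,s}^2)^{1/2}\lesssim\sqrt{d\lambda}.$$
The first follows from (6). The second follows from Theorem 1 for the spectral $\infty$-norm, because $\|P_i^\mu\|_\infty\le4a_i$.

Take their geometric mean with exponents $r/p$ and $1-r/p$. By (14),
$$(\mathbb EX_{\mu,s}^2)^{1/2}\lesssim\lambda^{4r+1}d^{1/2-1/p}\,U_{\mu,s}^{r/p}.$$
Substituting this in (13) proves Theorem 3. ∎
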